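# The action of arbitrary products of monodromy entries on Bethe vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the action of an arbitrary ordered product $T_{i_1j_1}(z_1)\cdots T_{i_pj_p}(z_p)$ on an off-shell Bethe vector. The formula holds for $\mathfrak{gl}(m|n)$ with any parity sequence, for both the rational and the trigonometric $R$-matrix. It is a sum over partitions into three parts. In each term the row indices enter through one explicit weight function and the column indices through another. A less explicit version holds for orthogonal and symplectic Yangians.

## 1. Known results and what is new

Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov [1] computed the *multiple actions* $T_{ij}(z_1)\cdots T_{ij}(z_p)$ on Bethe vectors of rational $\mathfrak{gl}(2|1)$ models, following the $\mathfrak{gl}(3)$ results of [2]. The strongest later results known to me are these.

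* The same authors proved the multiple action formula for rational $\mathfrak{gl}(N)$ models [4], building on [3]. Its rational $\mathfrak{gl}(m|n)$ analogue, for the standard grading, is stated in [4] without proof.
* Liashyk and Pakuliak found the action of an entry for $U_q(\widehat{\mathfrak{gl}}_N)$ [5] and for $\mathfrak o_{2n+1}$ [6].
* Liashyk, Pakuliak and Ragoucy found the action of an entry for the Yangians of all classical Lie algebras [7, 8].
* Gerrard, Motegi and Sakai [9] reordered certain products of entries from one row of the $U_q(\widehat{\mathfrak{gl}}_N)$ monodromy matrix. Their coefficients are specialised weight functions.

The general-rank action formulas concern one entry, or copies of one entry. To my knowledge, closed formulas for the action of mixed products were known only in special cases, such as the products of length two in [1, §6].

This paper proves the following.

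1. **Theorem 1** gives the action of all $N^{2p}$ products of length $p$, where $N=m+n$, rather than the $N^2$ products with a repeated entry. It covers every parity sequence and includes $U_q(\widehat{\mathfrak{gl}}(m|n))$. It goes beyond [4] already for rational $\mathfrak{gl}(N)$. The proof is self-contained, given the standard identities (2.2).
2. **Corollary 7** gives a determinant form for repeated entries in the same generality. It contains the nine formulas of [1] and the $\mathfrak{gl}(N)$ formula of [4], and it supplies a proved formula in the supersymmetric case.
3. **Theorem 8** treats arbitrary products for $\mathfrak o_N$ and $\mathfrak{sp}_N$. It uses results of [7, 8] and is less explicit than Theorem 1.

The idea is to place the model between two auxiliary spin chains. One product of corner entries of the enlarged model then contains every product of entries of the original model as a matrix element. The underlying identity $R(z,z)=1$ is also the basis of the solution of the quantum inverse problem [14]. The bases used in Section 3 are versions of the $F$-bases of [12, 13].

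## 2. Setting and main theorem

### 2.1. The $R$-matrix

Fix $N\ge2$ and arbitrary parities $[1],\dots,[N]\in\{0,1\}$. Put $\epsilon_{ij}=(-1)^{[i][j]}$. Let $\theta(u)=\sinh(\gamma u)/\gamma$, with $\theta(u)=u$ if $\gamma=0$. Fix $c$ with $\theta(c)\neq0$, and set

$$g(u,v)=\frac{\theta(c)}{\theta(u-v)},\qquad h(u,v)=\frac{\theta(u-v+c)}{\theta(c)},\qquad f=gh .$$

For $F\in\{f,g,h\}$, write $F_i(u,v)=F(u,v)$ if $[i]=0$, and $F_i(u,v)=F(v,u)$ if $[i]=1$. A scalar function of one or two variables evaluated on sets means the product over their elements.

Let $V=\mathbb C^N$, with basis $e_i$ and matrix units $E_{ij}$. Define $R(u,v)\in\operatorname{End}(V\otimes V)$ by

$$f(u,v)R(u,v)\,e_i\otimes e_j=d_{ij}(u,v)\,e_j\otimes e_i+w_{ij}(u,v)\,e_i\otimes e_j, \tag{2.1}$$

where

$$d_{ij}=\epsilon_{ij}f_i^{\,\delta_{ij}},\qquad w_{ii}=0,\qquad w_{ij}(u,v)=e^{\gamma\,\mathrm{sgn}(j-i)(u-v)}g(u,v)\quad(i\ne j).$$

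This is the Perk–Schultz $R$-matrix [15] in braid form. It corresponds to $Y(\mathfrak{gl}(m|n))$ for $\gamma=0$, and to $U_q(\widehat{\mathfrak{gl}}(m|n))$ with $q=e^{\gamma c}$ otherwise. It satisfies

$$\begin{gathered}R_{23}(u,v)R_{12}(u,z)R_{23}(v,z)=R_{12}(v,z)R_{23}(u,z)R_{12}(u,v),\\ R(v,u)R(u,v)=1,\qquad R(u,u)=1 .\end{gathered}\tag{2.2}$$

We will often use

$$\frac{d_{ii}(u,v)}{f(u,v)}=\Bigl(\frac{h(v,u)}{h(u,v)}\Bigr)^{[i]},\qquad \frac{g(u,v)}{d_{ii}(u,v)}=\frac1{h_i(u,v)} . \tag{2.3}$$

### 2.2. Models

Let $L_{ij}(u)$ be operators on a vector space, defined for $u$ outside a discrete set. We assume that each $L_{ij}(u)\xi$ is meromorphic with values in a finite-dimensional subspace. For $I,J\in\{1,\dots,N\}^p$ put

$$L_{IJ}(z_1,\dots,z_p)=L_{i_1j_1}(z_1)\cdots L_{i_pj_p}(z_p).$$

Let $L(z_1,\dots,z_p)$ be the matrix with these entries. A *model* is such an $L$, together with a vacuum vector $\Omega$, satisfying

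$$R(u,v)L(u,v)=L(v,u)R(u,v),\qquad L_{ij}(u)\Omega=\delta_{ij}\lambda_i(u)\Omega\quad(i\ge j), \tag{2.4}$$

with $\lambda_i\not\equiv0$. Put $\alpha_s=\lambda_s/\lambda_{s+1}$. The product $L'L''$ of two models has entries $\sum_kL'_{ik}\otimes L''_{kj}$ and is a model with vacuum $\Omega'\otimes\Omega''$.

All tensor products here are ungraded, but graded models are included. If $T$ is a graded monodromy matrix in the convention of [1] and $\Pi$ is the parity operator, set

$$L_{ij}=T_{ij}\,\Pi^{[i]}. \tag{2.5}$$

Then $L_{ij}(u)L_{kl}(v)=(-1)^{[i]([k]+[l])}T_{ij}(u)T_{kl}(v)\Pi^{[i]+[k]}$, and the first relation in (2.4) is the graded $RTT$ relation. On a vector of parity $\beta$, the products $T_{IJ}$ and $L_{IJ}$ differ by the sign with exponent $\sum_k[i_k]\bigl(\beta+\sum_{l>k}([i_l]+[j_l])\bigr)$.

### 2.3. Bethe vectors

Let $X$ be a finite set of *lines*. Each line carries a complex parameter, denoted by the same letter. Call the parameters *admissible* if:

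* $h(x,y)\ne0$ for all pairs;
* $\theta(x-y)=0$ only when the values $x,y$ are equal;
* $L$ is regular and all $\lambda_i$ are nonzero at every parameter.

Equal values are allowed.

For an ordering $\sigma=(x_1,\dots,x_r)$ of $X$, put $L_\sigma=L(x_1,\dots,x_r)$. To an exchange of neighbours $(\dots,x,y,\dots)\to(\dots,y,x,\dots)$ attach $R(x,y)$, acting in the two corresponding positions. Composing exchanges gives an operator $R_{\sigma\tau}$ that leads from the ordering $\tau$ to the ordering $\sigma$. By (2.2) and (2.4), it is independent of the exchanges chosen, and

$$R_{\rho\sigma}R_{\sigma\tau}=R_{\rho\tau},\qquad R_{\sigma\tau}L_\tau=L_\sigma R_{\sigma\tau}.$$

It is holomorphic at admissible points.

Let $a,b:X\to\{1,\dots,N\}$ be two assignments of *letters*. Choose an ordering $\sigma$ along which $a$ weakly increases, and an ordering $\tau$ along which $b$ weakly decreases. Let $e_{a,\sigma}$ be the basis tensor obtained by reading $a$ along $\sigma$. Put

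$$\eta(a,\sigma)=\prod_{\substack{x\text{ before }y\text{ in }\sigma\\ a_x=a_y}}h(y,x)^{[a_x]},\qquad
M(a,b)=\frac{\eta(a,\sigma)}{\eta(b,\tau)}\,\bigl(e^*_{a,\sigma}L_\sigma R_{\sigma\tau}e_{b,\tau}\bigr)\Omega .$$

Identify the spaces attached to different orderings by the operators $R_{\sigma\tau}$. By (2.3), the covector $\langle a|=\eta(a,\sigma)e^*_{a,\sigma}$ and the vector $|b\rangle=\eta(b,\tau)^{-1}e_{b,\tau}$ do not change when neighbours with equal letters are exchanged. Hence $M(a,b)$ is independent of the choices.

A *coloured set* is a set $X$ of lines with colours $s(x)\in\{1,\dots,N-1\}$. Its part of colour $s$ is $X^s$, and $\alpha(X)=\prod_x\alpha_{s(x)}(x)$. The *Bethe vector* is

$$B(X)=\frac{\kappa(X)\,M(a,b)}{\prod_{x}\lambda_{s(x)+1}(x)},\qquad a_x=s(x),\quad b_x=s(x)+1, \tag{2.6}$$

where

$$\kappa(X)=\prod_{s(x)>s(y)}\frac{f(x,y)}{d_{s(x),s(y)+1}(x,y)}\ \prod_{s:\ [s]=1,\ [s+1]=0}\frac1{h(X^s,X^s)} .$$

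Up to normalisation, this is the usual (super)trace formula [10, 11], written as a matrix element. It is symmetric in the parameters of each colour.

### 2.4. The theorem

Put $[0]=[N+1]=0$. For $0\le s\le N$, let $\pi_s\in\{0,1\}$ be $[s]+[s+1]$ modulo 2. For $x$ of colour $s$ and $y$ of colour $r$, define

$$\phi(x,y)=\begin{cases}
1,& s<r,\\
f_s(x,y),& s=r,\ \pi_s=0,\\
g(x,y),& s=r,\ \pi_s=1,\\
(-1)^{\pi_s\pi_r}f_s(x,y)^{-\delta_{s,r+1}},& s>r.
\end{cases}$$

We also use the last line for the auxiliary colours $0$ and $N$. We write $z^{(s)}$ for the value $z$ with colour $s$, and set

$$\mathbf z=\{z^{(1)},\dots,z^{(N-1)}\},\qquad \mu(X,z)=\prod_{s=1}^{N-1}h_s(X^s,z)^{\pi_s}.$$

With $y_s$ denoting an element of colour $s$, put

$$\begin{aligned}
\omega_i(\{y_1,\dots,y_{i-1}\}|z)&=e^{\gamma(z-y_{i-1})}\prod_{s=1}^{i-1}\frac1{h_s(y_s,y_{s-1})},&& y_0=z,\\
\tilde\omega_j(\{y_j,\dots,y_{N-1}\}|z)&=e^{\gamma(z-y_{j})}\prod_{s=j+1}^{N}\frac1{h_s(y_s,y_{s-1})},&& y_N=z .
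\end{aligned}$$

Both functions are zero on coloured sets with any other colour content. For fixed $\bar z=(z_1,\dots,z_p)$, define the *weight functions*

$$\begin{aligned}
U_I(Y)&=\sum_{Y=Y_1\sqcup\dots\sqcup Y_p}\ \prod_k\omega_{i_k}(Y_k|z_k)\prod_{k<l}\phi(Y_l,Y_k)\,\phi(Y_l,z_k^{(0)}),\\
\tilde U_J(Y)&=\sum_{Y=Y_1\sqcup\dots\sqcup Y_p}\ \prod_k\tilde\omega_{j_k}(Y_k|z_k)\prod_{k<l}\phi(Y_k,Y_l)\,\phi(z_k^{(N)},Y_l).
\end{aligned}\tag{2.7}$$

They do not depend on the model. Finally, put

$$S_{IJ}(W)=\sum_{W=W_1\sqcup W_2\sqcup W_3}U_I(W_1)\,\tilde U_J(W_3)\,\phi(W_1,W_2\sqcup W_3)\,\phi(W_2,W_3)\,\alpha(W_3)\,B(W_2). \tag{2.8}$$

Only partitions with $|W_1^s|=\#\{k:i_k>s\}$ and $|W_3^s|=\#\{k:j_k\le s\}$ contribute.

**Theorem 1.** *For every model, all $I,J\in\{1,\dots,N\}^p$, and generic $X$ and $\bar z$,*

$$\boxed{\,L_{i_1j_1}(z_1)\cdots L_{i_pj_p}(z_p)\,B(X)=\lambda_N(\bar z)\,\mu(X,\bar z)\prod_{k<l}\mu(\mathbf z_l,z_k)\cdot S_{IJ}(W)\,}$$

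*where $W=X\sqcup\mathbf z_1\sqcup\dots\sqcup\mathbf z_p$. Every term of (2.7) and (2.8) is regular at this $W$, with $1/f(z,z)=0$.*

## 3. Two properties of Bethe vectors

We prove a coproduct formula and a formula for the action of the corner entry $L_{1N}$. Both are known in several cases [3, 5, 7, 10]. The proofs below cover all parities and all $\gamma$ at once.

**Lemma 2 (removing a line).** *Let $x\in X$, and let $a',b'$ be the restrictions of $a,b$ to $X\setminus\{x\}$.*

*(i) If $a_x>b_x$, then $M(a,b)=0$.*

*(ii) If $a_x=b_x=s$, then $M(a,b)=\lambda_s(x)\prod_{y\ne x}P_yQ_y\cdot M(a',b')$, where*

$$P_y=\begin{cases}\epsilon_{s,a_y}/f(y,x),&a_y>s,\\ h(x,y)^{[s]},&a_y=s,\\1,&a_y<s,\end{cases}\qquad
Q_y=\begin{cases}1,&b_y>s,\\ h(x,y)^{-[s]},&b_y=s,\\ \epsilon_{s,b_y}/f(x,y),&b_y<s.\end{cases}$$

*Proof.* Choose $\sigma$ and $\tau$ so that in each of them $x$ is the last line with its letter. Move $x$ to the right end, obtaining $\hat\sigma=(\sigma',x)$ and $\hat\tau=(\tau',x)$. Then

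$$L_\sigma R_{\sigma\tau}=R_{\sigma\hat\sigma}\,L_{\hat\sigma}\,(R_{\sigma'\tau'}\otimes1)\,R_{\hat\tau\tau}.$$

In $\tau$, the line $x$ crosses exactly the lines with smaller letters. By (2.1),

$$R_{\hat\tau\tau}e_{b,\tau}=\prod_{b_y<b_x}\frac{\epsilon_{b_x,b_y}}{f(x,y)}\;e_{b',\tau'}\otimes e_{b_x}+(\text{terms with last letter}<b_x).$$

In the same way,

$$e^*_{a,\sigma}R_{\sigma\hat\sigma}=\prod_{a_y>a_x}\frac{\epsilon_{a_x,a_y}}{f(y,x)}\;e^*_{a',\sigma'}\otimes e^*_{a_x}+(\text{terms with last letter}>a_x).$$

So the operator that acts first on $\Omega$ is always some $L_{ij}(x)$ with $i\ge a_x$ and $j\le b_x$. This proves (i). In case (ii), only $i=j=s$ survives. The factors $\eta$ supply the powers of $h$. ∎

**Proposition 3 (coproduct).** *For $L=L'L''$ and generic $X$,*

$$B(X)=\sum_{X=X_1\sqcup X_2}\phi(X_1,X_2)\,\alpha'(X_2)\;B'(X_1)\otimes B''(X_2).$$

*Proof.* In the trivial model $L_{ij}=\delta_{ij}$ we have $M(a,b)=\langle a|b\rangle$. By Lemma 2(i), this vanishes unless $a\le b$ pointwise. It also vanishes unless $a$ is a rearrangement of $b$, because $R$ only permutes letters. Together with Lemma 2(ii), this gives

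$$\langle a|b\rangle=\delta_{ab}\prod_{a_x>a_y}\frac{\epsilon_{a_x,a_y}}{f(x,y)} .$$

Hence $1=\sum_m|m\rangle\langle m|/\langle m|m\rangle$. Inserting this into $L_\sigma=L'_\sigma L''_\sigma$ gives

$$M(a,b)=\sum_m\frac{M'(a,m)\otimes M''(m,b)}{\langle m|m\rangle}.$$

Take $a,b$ as in (2.6). By Lemma 2(i), only $a\le m\le b$ contributes. Such $m$ correspond to partitions $X=X_1\sqcup X_2$, with $m=b$ on $X_1$ and $m=a$ on $X_2$.

Use Lemma 2(ii) to remove the lines of $X_2$ from $M'$ and the lines of $X_1$ from $M''$. The resulting vacuum eigenvalues combine with those in (2.6) to give $\alpha'(X_2)$. For two lines in the same part, the factor $PQ$ cancels their contribution to $\langle m|m\rangle$.

A pair $x\in X_1$, $y\in X_2$, of colours $s$ and $r$ respectively, contributes the following factors.

| | from $M'$ | from $M''$ | from the inverse norm | from $\kappa(X)$ |
|---|---|---|---|---|
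| $r<s$ | $\epsilon_{sr}/f(x,y)$ | $\epsilon_{s+1,r+1}/f(x,y)$ | $\epsilon_{s+1,r}f(x,y)$ | $f(x,y)/d_{s,r+1}(x,y)$ |
| $r=s$ | $h(y,x)^{[s]}$ | $h(x,y)^{-[s+1]}$ | $\epsilon_{s+1,s}f(x,y)$ | $(h(x,y)h(y,x))^{-[s](1-[s+1])}$ |
| $r=s+1$ | $h(y,x)^{-[r]}$ | $h(x,y)^{[r]}$ | $1$ | $(h(y,x)/h(x,y))^{[r]}$ |
| $r>s+1$ | $\epsilon_{r,s+1}/f(y,x)$ | $\epsilon_{r,s+1}/f(y,x)$ | $\epsilon_{r,s+1}f(y,x)$ | $\epsilon_{r,s+1}f(y,x)$ |

The product along each row is $\phi(x,y)$. ∎

**Lemma 4 (equal parameters).** *Let the parameters be admissible.*

*(i) If two orderings $\sigma,\tau$ give the same sequence of values, then $R_{\sigma\tau}=1$.*

*(ii) If lines $x,y$ have the same value, then $M(a,b)$ is unchanged when $b_x$ and $b_y$ are interchanged.*

*Proof.* For (i), it suffices to treat a transposition of two lines with the same value $z$. Make them neighbours by a sequence of exchanges, with operator $G$. Exchange them, and then undo the first sequence. The operators depend only on positions and values, so the result is $G^{-1}R(z,z)G=1$.

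For (ii), interchange $x$ and $y$ in $\tau$ as well. The basis tensor and the factor $\eta$ stay the same, and (i) applies. ∎

**Proposition 5 (corner entry).** *The vector $B(X)$ is holomorphic at admissible points. Whenever $X\sqcup\mathbf z$ is admissible,*

$$L_{1N}(z)B(X)=\lambda_N(z)\,\mu(X,z)\,B(X\sqcup\mathbf z).$$

*Proof.* By (2.3), the only poles of $\kappa$ at admissible points are simple poles on the distinct hyperplanes $x=y$ with $s(x)>s(y)+1$. On such a hyperplane, Lemma 4(ii) gives the line $x$ the letters $(a_x,b_x)=(s(x),s(y)+1)$. Thus $M$ vanishes there by Lemma 2(i). Since $M$ is holomorphic, so is $B$.

By continuity, we may now take $X$ and $z$ generic. Consider $B(X\sqcup\{y_1,\dots,y_{N-1}\})$, where $y_s$ has colour $s$ and $y_1=z$. We let $y_m\to z$ for $m=2,\dots,N-1$, in this order.

Before step $m$, there is a line of value $z$ with letters $(1,m)$, and the line $y_m$ has letters $(m,m+1)$. At $y_m=z$, Lemma 4(ii) changes these letters to $(1,m+1)$ and $(m,m)$. Remove the line $(m,m)$ by Lemma 2(ii). This produces $\lambda_m(z)$ and the following factors.

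* The line $(1,m+1)$ contributes $1$.
* A line $y_r$ with $r>m$ contributes $\epsilon_{rm}/f(y_r,z)$. This cancels the factor of $\kappa$ for the pair $(y_r,y_{m-1})$, so every pole is cancelled before its limit is taken. The factor of $\kappa$ for $(y_m,y_{m-1})$ tends to $1$.
* A line $t\in X$ of colour $r$ contributes $P_tQ_t$. Multiply this by the factor of $\kappa$ for $(t,y_{m-1})$ if $m\le r$, and for $(y_m,t)$ if $m>r$. By (2.3), the result is $h(t,z)^{[r]}$ if $m=r$, is $h(t,z)^{-[r+1]}$ if $m=r+1$, and is $1$ otherwise.

At the end, one extra line remains, with letters $(1,N)$. Place it first in both orderings. It gives the operator $L_{1N}(z)$ on the left, and the factors $\eta$ give $h(X^1,z)^{[1]}h(X^{N-1},z)^{-[N]}$.

Including the factor of $\kappa$ for the pair $t,y_r$ of equal colour, each $t\in X^r$ has contributed

$$h(t,z)^{[r]-[r+1]}\bigl(h(t,z)h(z,t)\bigr)^{-[r](1-[r+1])}=h_r(t,z)^{-\pi_r}.$$

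The vacuum eigenvalues at $z$ give $\lambda_2\cdots\lambda_{N-1}/(\lambda_2\cdots\lambda_N)=1/\lambda_N$. This proves the formula. ∎

## 4. Proof of Theorem 1

### 4.1. Two one-site models

Write $R_{(k,l),(i,j)}$ for the coefficient of $e_k\otimes e_l$ in $R\,e_i\otimes e_j$. Define matrices $A=A_z$ and $C=C_z$, with entries in $\operatorname{End}V$, by

$$e_k^*A_{ij}(u)e_l=R(u,z)_{(k,i),(j,l)},\qquad e_k^*C_{ij}(u)e_l=R(z,u)_{(i,l),(k,j)} . \tag{4.1}$$

The exchange relation in (2.4) for $A$ is the Yang–Baxter equation for the reordering $(u,v,z)\to(z,v,u)$. For $C$, it is the Yang–Baxter equation for $(z,u,v)\to(v,u,z)$. Explicitly, for $i\ne j$,

$$A_{ij}=\frac{w_{ji}(u,z)}{f(u,z)}E_{ji},\qquad A_{ii}=\sum_l\frac{d_{il}(u,z)}{f(u,z)}E_{ll},$$

$$C_{ij}=\frac{w_{ij}(z,u)}{f(z,u)}E_{ij},\qquad C_{ii}=\sum_l\frac{d_{li}(z,u)}{f(z,u)}E_{ll}.$$

So $A$ and $C$ are models with vacua $e_1$ and $e_N$, and

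$$\alpha^A(Y)=\phi(Y,z^{(0)})^{-1},\qquad \alpha^C(Y)=\phi(z^{(N)},Y). \tag{4.2}$$

**Lemma 6.** *We have $B^A(Y)=\alpha^A(Y)\sum_i\omega_i(Y|z)\,e_i$ and $B^C(Y)=\sum_j\tilde\omega_j(Y|z)\,e_j$.*

*Proof.* Give $e_k$ the weight $\varepsilon_k\in\mathbb Z^N$ in $A$ and the weight $-\varepsilon_k$ in $C$. The $(i,j)$ entry of either model adds $\varepsilon_j-\varepsilon_i$ to the weight. Hence $B^A(Y)$ vanishes unless $Y=\{y_1,\dots,y_{i-1}\}$ for some $i$, and then it is a multiple of $e_i$. Likewise $B^C(Y)$ vanishes unless $Y=\{y_j,\dots,y_{N-1}\}$, and then it is a multiple of $e_j$. The case $Y=\varnothing$ is clear.

We first compute a matrix element. Take $Y=\{y_j,\dots,y_{i-1}\}$ with $j<i$, ordered by increasing colour in $\sigma$ and by decreasing colour in $\tau$. Let $\ell\in\{i,j\}$. Let $\rho$ be the matrix element of $R_{\sigma\tau}$ between the following states:

* initially, $y_{i-1}$ has letter $\ell$ and every other $y_s$ has letter $s+1$;
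* finally, $y_j$ has letter $\ell$ and every other $y_s$ has letter $s$.

Move $y_{i-1}$ to the right end first. It must acquire the letter $i-1$ at its first crossing, which is with $y_{i-2}$, and keep it afterwards. The weight is

$$\frac{w_{\ell,i-1}(y_{i-1},y_{i-2})}{f(y_{i-1},y_{i-2})}\prod_{j\le s<i-2}\frac{\epsilon_{i-1,s+1}}{f(y_{i-1},y_s)} .$$

What remains is the same configuration with one line fewer, with $y_{i-2}$ carrying $\ell$. Repeating the step gives

$$\kappa(Y)\,\rho=\prod_{s=j+1}^{i-1}\frac{w_{\ell s}(y_s,y_{s-1})}{d_{ss}(y_s,y_{s-1})}. \tag{4.3}$$

For $A$, take $j=1$ and compute $M$ from $L_\sigma R_{\sigma\tau}$. For $s\ge2$ we have $A_{sm}e_1=\delta_{sm}\lambda^A_se_1$. So only the matrix element $\rho$ with $\ell=i$ contributes, and the leftmost operator is $A_{1i}(y_1)$. Therefore

$$\frac{B^A(Y)}{\alpha^A(Y)}=\prod_{s=1}^{i-1}\frac{w_{is}(y_s,y_{s-1})}{d_{ss}(y_s,y_{s-1})}\;e_i,\qquad y_0=z.$$

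For $C$, take $i=N$ and compute $M$ from $R_{\sigma\tau}L_\tau$. For $s<N$ we have $C_{ms}e_N=\delta_{ms}\lambda^C_se_N$. So only $\rho$ with $\ell=j$ contributes, and the leftmost operator is $C_{jN}(y_{N-1})$. Therefore

$$B^C(Y)=\prod_{s=j+1}^{N}\frac{w_{js}(y_s,y_{s-1})}{d_{ss}(y_s,y_{s-1})}\;e_j,\qquad y_N=z.$$

Now apply (2.3). The exponentials telescope. ∎

### 4.2. The enlarged model

Form the products

$$\mathcal A=A_{z_p}\cdots A_{z_1},\qquad \mathcal C=C_{z_1}\cdots C_{z_p},\qquad \hat L=\mathcal A\,L\,\mathcal C .$$

Each of $\mathcal A$ and $\mathcal C$ acts on its own copy of $V^{\otimes p}$, with the $k$-th factor belonging to $z_k$. For a vector $\xi$ of the enlarged model, write $\xi=\sum_{I,J} e_I\otimes[\xi]_{IJ}\otimes e_J$.

Iterating Proposition 3, and using Lemma 6 and (4.2), gives exactly the sums (2.7):

$$B^{\mathcal A}(Y)=\alpha^{\mathcal A}(Y)\sum_IU_I(Y)\,e_I,\qquad B^{\mathcal C}(Y)=\sum_J\tilde U_J(Y)\,e_J .$$

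Two more applications of Proposition 3 give

$$[\hat B(W)]_{IJ}=\alpha^{\mathcal A}(W)\,S_{IJ}(W),\qquad S_{1^p,N^p}(W)=B(W), \tag{4.4}$$

where $i^p=(i,\dots,i)$.

Next we evaluate the auxiliary chains at their own parameters. Let $\bar u=(u_1,\dots,u_p)$. Composing the crossings in (4.1) shows the following.

* $e_K^*\mathcal A_{IJ}(\bar u)e_{K'}$ is the coefficient of $e_K\otimes e_I$ in the image of $e_J\otimes e_{K'}$ under the reordering $(\bar u,\bar z)\to(\bar z,\bar u)$.
* $e_K^*\mathcal C_{IJ}(\bar u)e_{K'}$ is the coefficient of $e_I\otimes e_{K'}$ in the image of $e_K\otimes e_J$ under the reordering $(\bar z,\bar u)\to(\bar u,\bar z)$.

At $\bar u=\bar z$, both reorderings act as the identity by Lemma 4(i). Thus $\mathcal A_{IJ}(\bar z)=E_{JI}$ and $\mathcal C_{IJ}(\bar z)=E_{IJ}$. In particular, $\lambda_1^{\mathcal A}(\bar z)=\lambda_N^{\mathcal C}(\bar z)=1$. Moreover,

$$\hat L_{1N}(z_1)\cdots\hat L_{1N}(z_p)=\sum_{I,J}E_{I,1^p}\otimes L_{IJ}(\bar z)\otimes E_{J,N^p}. \tag{4.5}$$

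### 4.3. Conclusion of the proof

We compute

$$\Psi(\bar u)=\bigl[\hat L_{1N}(u_1)\cdots\hat L_{1N}(u_p)\hat B(X)\bigr]_{IJ}$$

in two ways. This vector is holomorphic at $\bar u=\bar z$. By (4.5) and (4.4),

$$\Psi(\bar z)=\alpha^{\mathcal A}(X)\,L_{IJ}(\bar z)B(X). \tag{4.6}$$

For generic $\bar u$, put $W_{\bar u}=X\sqcup\mathbf u_1\sqcup\dots\sqcup\mathbf u_p$. Every term of (2.7) and (2.8) is holomorphic both at $W_{\bar u}$ and at $W_{\bar z}$. Indeed, parameters of the same colour are distinct. All other coincidences enter the coefficients only through $1/f$ and $1/h$, which are regular on the diagonal. The vectors $B(W_2)$ are holomorphic by Proposition 5. In particular, (4.4) holds at $W_{\bar u}$.

Apply Proposition 5 to $\hat L$ a total of $p$ times, and then apply (4.4). Since $\lambda^{\mathcal A}_N(u)\,\alpha^{\mathcal A}(\mathbf u)=\lambda_1^{\mathcal A}(u)$, we obtain

$$\Psi(\bar u)=\alpha^{\mathcal A}(X)\,\lambda_1^{\mathcal A}(\bar u)\,\lambda_N^{\mathcal C}(\bar u)\;\lambda_N(\bar u)\,\mu(X,\bar u)\prod_{k<l}\mu(\mathbf u_l,u_k)\cdot S_{IJ}(W_{\bar u}).$$

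Let $\bar u\to\bar z$, compare with (4.6), and cancel $\alpha^{\mathcal A}(X)\ne0$. This proves Theorem 1. ∎

## 5. Repeated entries

For sets $\bar x,\bar y$ of size $p$, the Izergin determinant is

$$K(\bar x|\bar y)=h(\bar x,\bar y)\prod_{k<l}g(x_k,x_l)g(y_l,y_k)\,\det\Bigl[\frac{g(x_k,y_l)}{h(x_k,y_l)}\Bigr].$$

Put $\mathcal K(\bar x,\bar y)=K(\bar x|\bar y)/f(\bar x,\bar y)$. Let $\mathcal K_s$ be $\mathcal K$, with its two arguments interchanged when $[s]=1$.

**Corollary 7.** *Let $\bar x^1,\dots,\bar x^{i-1}$ be the colour components of $W_1$, and let $\bar y^j,\dots,\bar y^{N-1}$ be those of $W_3$, each of size $p$. Put $\bar x^0=\bar y^N=\bar z$. The action of $L_{ij}(z_1)\cdots L_{ij}(z_p)$ is given by Theorem 1 with*

$$U_{i^p}=e^{\gamma\sum_k(z_k-x^{i-1}_k)}\,\Delta\prod_{\substack{1\le s<i\\ [s]=[i]}}\mathcal K_s(\bar x^s,\bar x^{s-1})\prod_{\substack{1\le s<i\\ [s]\ne[i]}}\frac{h(\bar x^s,\bar x^s)^{1-\pi_s}}{h_s(\bar x^s,\bar x^{s-1})},$$

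$$\tilde U_{j^p}=e^{\gamma\sum_k(z_k-y^{j}_k)}\,\tilde\Delta\prod_{\substack{j<s\le N\\ [s]=[j]}}\mathcal K_s(\bar y^s,\bar y^{s-1})\prod_{\substack{j<s\le N\\ [s]\ne[j]}}\frac{h(\bar y^{s-1},\bar y^{s-1})^{1-\pi_{s-1}}}{h_s(\bar y^s,\bar y^{s-1})}.$$

*Here $\Delta=\prod_{k<l}h_1(z_k,z_l)$ if $[1]\ne[i]$, and $\Delta=1$ otherwise. Likewise $\tilde\Delta=\prod_{k<l}h_N(z_l,z_k)$ if $[N]\ne[j]$, and $\tilde\Delta=1$ otherwise.*

*Proof.* Let $\operatorname{Sym}$ denote the sum over permutations of $\bar x$. We use two identities:

$$\operatorname{Sym}\prod_k\frac1{h(x_k,y_k)}\prod_{k<l}\frac{f(x_l,x_k)}{f(x_l,y_k)}=\mathcal K(\bar x,\bar y), \tag{5.1}$$

$$\operatorname{Sym}\prod_k\frac1{h(x_k,y_k)}\prod_{k<l}\frac{g(x_l,x_k)}{f(x_l,y_k)}=\frac{\prod_{k<l}h(y_k,y_l)}{h(\bar x,\bar y)}. \tag{5.2}$$

Identity (5.1) is the classical equality between the symmetrisation formula and the determinant formula for the domain wall partition function. See [16] and [9, §2].

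To prove (5.2), multiply its left side by $h(\bar x,\bar y)$. The result is $\prod_{k<l}g(x_l,x_k)\det[\psi_k(x_l)]$, where

$$\psi_k(x)=\prod_{m<k}g(x,y_m)^{-1}\prod_{m>k}h(x,y_m).$$

Each $\psi_k$ is a product of $p-1$ shifts of $\theta$, up to a constant. By the Vandermonde formula, the result is independent of $\bar x$. At $\bar x=\bar y$ the matrix is triangular, and the value is $\prod_{k<l}h(y_k,y_l)$. This proves (5.2).

Negating all variables shows that both identities also hold with a subscript $s$ on every function.

Now let $Y_k=\{x_k^1,\dots,x_k^{i-1}\}$ in (2.7). Then

$$\phi(Y_l,Y_k)\,\phi(Y_l,z_k^{(0)})=\prod_{s=1}^{i-1}\frac{f_s(x^s_l,x^s_k)}{h_s(x^s_l,x^s_k)^{\pi_s}\,f_s(x^s_l,x_k^{s-1})}.$$

To check the sign, let $r$ be the number of $s\in\{0,\dots,i-1\}$ with $\pi_s=1$. Pairs of different colours give $(-1)^{r(r-1)/2}$. Along these $r$ values of $s$, the parity $[s]$ alternates $0,1,0,\dots$. Replacing $g$ by $g_s$ therefore gives $(-1)^{\lfloor r/2\rfloor}$. The two signs cancel.

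Sum over the orderings of $\bar x^{i-1},\bar x^{i-2},\dots,\bar x^1$ in turn. Inductively, the preceding sum leaves the nonsymmetric factor $\prod_{k<l}h_{s+1}(x^s_k,x^s_l)$ exactly when $[s+1]\ne[i]$. Including it, the factor of a pair $k<l$ of colour $s$ is

$$\begin{cases}f_s(x^s_l,x^s_k),&[s]=[i],\\ g_s(x^s_l,x^s_k)\bigl(h(x^s_k,x^s_l)h(x^s_l,x^s_k)\bigr)^{1-\pi_s},&[s]\ne[i].\end{cases}$$

Apply (5.1) in the first case and (5.2) in the second. This continues the induction and gives $U_{i^p}$.

Finally, reverse the parity sequence, send letters $i\mapsto N+1-i$ and colours $s\mapsto N-s$, and negate $\gamma$ and all spectral parameters. This interchanges the two definitions in (2.7), and gives $\tilde U_{j^p}$. ∎

**Comparison with [4].** For $\gamma=0$ and all parities even, Corollary 7 is the formula of [4, Proposition 4.1].

**Comparison with [1].** Take $\gamma=0$ and parities $(0,0,1)$. Put $X^1=\bar u$, $X^2=\bar v$, and

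$$\mathbb B_{a,b}(\bar u;\bar v)=B(X)/\alpha_2(\bar v).$$

By (2.5) and the identity $\mathcal K(\bar x,\bar y)=(-1)^pK(\bar y|\bar x+c)$, Corollary 7 becomes formulas (3.1)–(3.9) of [1].

These vectors are the Bethe vectors of [1]. The two families agree for $a=0$. Both satisfy the recursion in $a$ that follows from the single actions of $T_{12}$ and $T_{13}$.

As a mixed example, take $T_{12}(z_1)T_{23}(z_2)$. Then $W_1=\{x\}$ has colour 1 and $W_3=\{y\}$ has colour 2, and

$$U_{(1,2)}=\frac1{h(x,z_2)f(x,z_1)},\qquad \tilde U_{(2,3)}=\frac1{h(y,z_1)} .$$

This reproduces the formula computed in [1, §6.2.1].

## 6. Orthogonal and symplectic Yangians

The argument of §§4.2–4.3 uses little about type $A$. Let $\mathfrak g$ be $\mathfrak o_N$ or $\mathfrak{sp}_N$, of rank at least 2, and take $\gamma=0$. Let $\mathbf P$ be the permutation operator, and let $\mathbf Q$ be its partial transpose with respect to the invariant form. Put

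$$R(u,v)=\frac{\mathbf P}{f(u,v)}\Bigl(1+\frac{c\,\mathbf P}{u-v}-\frac{c\,\mathbf Q}{u-v+c\varkappa}\Bigr),$$

with $\varkappa=N/2-1$ for $\mathfrak o_N$ and $\varkappa=N/2+1$ for $\mathfrak{sp}_N$. This matrix satisfies (2.2).

We consider finite-dimensional models with rational $L$ and $L(\infty)=1$. Formula (4.1) defines two such models. Their vacua are the extremal weight vectors $e_1$ and $e_N$. Define $\mathcal A$ and $\mathcal C$ as before.

Colours are now the nodes of the Dynkin diagram. Let $B(X)$ be the Bethe vectors defined in [7] and constructed in [8], and let $\alpha_s$ be the ratios of vacuum eigenvalues used there. We use the following results, stated in [7, §2], with matrix indices relabelled $1,\dots,N$.

**(a)** The vectors $B(X)$ are obtained recursively from $B(\varnothing)=\Omega$, using the operators $L_{ij}/\lambda_k$, the $\alpha_s$, and universal rational functions. Each $B(X)$ is a weight vector, and its weight equals that of $\Omega$ only for $X=\varnothing$.

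**(b)** Proposition 3 holds with a universal rational function $\phi(X_1,X_2)$, denoted $\Omega$ in [7].

**(c)** There are a universal rational function $\mu(X,u)$ and a coloured set $\mathbf u$ of fixed shifts of $u$ such that

$$L_{1N}(u)B(X)=\lambda_N(u)\,\mu(X,u)\,B(X\sqcup\mathbf u).$$

In [7], $L$ is multiplied by a scalar series that normalises a central element. By (a), this does not affect $B(X)$, and hence it does not affect (b) or (c). We write $\lim_{Y\to\mathbf u}$ for the specialisation that takes $B(X\sqcup Y)$ to the vector $B(X\sqcup\mathbf u)$ in (c).

Define model-independent rational functions

$$U_I(Y)=\frac{e_I^*B^{\mathcal A}(Y)}{\alpha^{\mathcal A}(Y)},\qquad \tilde U_J(Y)=e_J^*B^{\mathcal C}(Y),$$

and define $S_{IJ}$ by (2.8).

**Theorem 8.** *For all $I,J$, and generic $X$ and $\bar z$,*

$$L_{IJ}(\bar z)B(X)=\lambda_N(\bar z)\lim_{\bar u\to\bar z}\ \lim_{Y_p\to\mathbf u_p}\cdots\lim_{Y_1\to\mathbf u_1}\ \nu\;S_{IJ}(X\sqcup Y_1\sqcup\dots\sqcup Y_p),$$

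*where $\nu$ is the model-independent scalar*

$$\nu=\prod_{k=1}^p\lambda_N^{\mathcal A}(u_k)\,\alpha^{\mathcal A}(Y_k)\,\mu(X\sqcup Y_{k+1}\sqcup\dots\sqcup Y_p,\,u_k).$$

*Proof.* Identity (4.5) and the equality $\lambda_N^{\mathcal C}(\bar z)=1$ use only (2.2). The first identity in (4.4) follows from (b), and the second from (a). Hence (4.6) holds.

Apply (c) to $\hat L$ successively for $u_p,\dots,u_1$. At each step, move the remaining operators inside the limit, so that (c) is used only at generic parameters. By (4.4),

$$\Psi(\bar u)=\alpha^{\mathcal A}(X)\,\lambda_N(\bar u)\,\lambda_N^{\mathcal C}(\bar u)\lim_{Y_p\to\mathbf u_p}\cdots\lim_{Y_1\to\mathbf u_1}\nu\;S_{IJ}(X\sqcup Y_1\sqcup\dots\sqcup Y_p).$$

The left side is regular at $\bar u=\bar z$. Take this limit and use (4.6). ∎

In Theorem 8 the limits are applied to the whole sum. Termwise regularity and the explicit weights (2.7) are claimed only in the setting of Theorem 1.

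## References

1. A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy, N. A. Slavnov, *Multiple actions of the monodromy matrix in gl(2|1)-invariant integrable models*, SIGMA 12 (2016), 099; arXiv:1605.06419.
2. S. Belliard, S. Pakuliak, E. Ragoucy, N. A. Slavnov, *Bethe vectors of GL(3)-invariant integrable models*, J. Stat. Mech. (2013), P02020; *Bethe vectors of quantum integrable models with GL(3) trigonometric R-matrix*, SIGMA 9 (2013), 058.
3. A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy, N. A. Slavnov, *Current presentation for the double super-Yangian DY(gl(m|n)) and Bethe vectors*, arXiv:1611.09620.
4. A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy, N. A. Slavnov, *Actions of the monodromy matrix elements onto gl(m|n)-invariant Bethe vectors*, arXiv:2005.09249.
5. A. Liashyk, S. Z. Pakuliak, *Recurrence relations for off-shell Bethe vectors in trigonometric integrable models*, arXiv:2109.07528.
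6. A. Liashyk, S. Z. Pakuliak, *Algebraic Bethe ansatz for $\mathfrak o_{2n+1}$-invariant integrable models*, arXiv:2008.03664.
7. A. Liashyk, S. Pakuliak, E. Ragoucy, *Bethe vectors in quantum integrable models with classical symmetries*, arXiv:2601.00713.
8. A. Liashyk, S. Pakuliak, E. Ragoucy, *Yangian doubles and off-shell Bethe vectors*, arXiv:2607.00594.
9. A. J. Gerrard, K. Motegi, K. Sakai, *Multiple commutation relations of the quantum affine algebra $U_q(\widehat{\mathfrak{gl}}_N)$, nested Bethe vector and the Gelfand–Tsetlin basis*, arXiv:2510.21233.
10. V. Tarasov, A. Varchenko, *Combinatorial formulae for nested Bethe vectors*, SIGMA 9 (2013), 048.
11. S. Belliard, E. Ragoucy, *Nested Bethe ansatz for "all" closed spin chains*, arXiv:0804.2822.
12. J. M. Maillet, J. Sanchez de Santos, *Drinfel'd twists and algebraic Bethe ansatz*, arXiv:q-alg/9612012.
13. W.-L. Yang, Y.-Z. Zhang, S.-Y. Zhao, *Drinfeld twists and algebraic Bethe ansatz of the supersymmetric model associated with $U_q(gl(m|n))$*, arXiv:hep-th/0503003.
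14. N. Kitanine, J. M. Maillet, V. Terras, *Form factors of the XXZ Heisenberg spin-1/2 finite chain*, Nucl. Phys. B 554 (1999), 647–678.
15. J. H. H. Perk, C. L. Schultz, *New families of commuting transfer matrices in q-state vertex models*, Phys. Lett. A 84 (1981), 407–410.
16. A. G. Izergin, *Partition function of the six-vertex model in a finite volume*, Sov. Phys. Dokl. 32 (1987), 878–879.
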